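# Measuring the Higgs self-coupling near its Standard Model value in a γγ collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** Projections for γγ → HH lose their precision near the Standard Model, where the event rate is almost stationary in the self-coupling. We show that with elliptically polarized photons an azimuthally weighted event count is linear in the coupling. At one loop and below the top threshold, it is also independent of unknown Hγγ and HHγγ contact terms. With the luminosity and selection performance of the current X-ray collider projection, a run at 330 GeV with 90% linear polarization gives δκ = ±0.19. The rate gives −0.44 < δκ < 0.15 at 280 GeV and about ±0.6 at 380 GeV. For circular polarization, 260 GeV provides 2.3 times the information of 280 GeV on small deviations. All comparisons are analytic and assume monochromatic beams of equal luminosity.

## 1 Introduction

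A photon linear collider (PLC) makes its beams by Compton backscattering and can produce Higgs pairs through W and top loops. We write the self-coupling as $\lambda=\kappa\lambda^{SM}$, with $\kappa=1+\delta\kappa$. Fujii et al. [1] optimized the collision energy for $\delta\kappa=\pm1$ and $m_H=120$ GeV. They found 270 GeV and showed that the W pair background could be suppressed. The amplitude is due to Jikia [2], the advantage of low energies for large deviations was noted in [3], and further backgrounds were added in [4].

The best projections at these energies now use the X-ray Compton collider (XCC). A simulation at 380 GeV gives an 11.1% error on the cross section, extrapolated to 7% for all decay modes, and quotes 7–12% for the coupling [5]. An extrapolation to 280 GeV [6] gives about 5% on κ, **except for 0.5 ≲ κ ≲ 1.5** [7]. In that region the cross section is near its minimum and two values of κ give the same rate. The rate also depends on top couplings and on new charged particles [8, 9].

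In this study we give an observable that removes the ambiguity and almost all of this model dependence. Polarized azimuthal distributions have been used for γγ → WW [10], and unitarity cuts have been used to study gg → HH [11]. We have not found their combination applied to the self-coupling. The $e^+e^-$ mode, with a projected 11% at 550 GeV [12], and multi-TeV photon colliders [13] are outside our comparison.

## 2 Sensitivity Study

Let θ and φ be the Higgs angles in the γγ rest frame, and let $n=(\cos\phi,\sin\phi)$. For transverse polarization indices $i,j$, a CP-conserving amplitude has the form

$$
{\cal M}_{ij}=\frac{\alpha s}{4\pi v^2}\left[A_0\,\delta_{ij}+A_2\,(2n_in_j-\delta_{ij})\right],\qquad A_0=\kappa\Delta+A_\square. \tag{1}
$$

Here $A_0$ and $A_2$ are the $J_z=0$ and $J_z=2$ amplitudes. The Higgs exchange term Δ is isotropic, and $\Delta$, $A_\square$ and $A_2$ do not depend on κ.

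Brackets will denote the average over angles. For equal photon helicities,

$$
\sigma(\kappa)=\sigma_0\langle|A_0|^2\rangle=\sigma_{\min}+\sigma_\Delta(\kappa-\kappa_0)^2,\qquad
\sigma_0=\frac{\alpha^2\beta s}{512\pi^3v^4},
$$

$$
\sigma_\Delta=\sigma_0|\Delta|^2,\qquad
\kappa_0=1-\frac{{\rm Re}\,(\Delta^*\langle A_0\rangle_{SM})}{|\Delta|^2}, \tag{2}
$$

where $\beta^2=1-4m_H^2/s$.

The sensitivity of [1] is the change in the expected count divided by its statistical error. For luminosity $L$, efficiency η and small δκ, it becomes

$$
\text{sensitivity}=|\delta\kappa|\sqrt{\eta L I},\qquad I=\frac{4\sigma_\Delta^2(1-\kappa_0)^2}{\sigma_{SM}}. \tag{3}
$$

Table 1 gives the results of the calculation in Section 4. We use $m_H=125$, $m_W=80.4$, $m_t=172.5$ and $v=246.22$ GeV, with $\alpha=1/137.036$.

**Table 1.** Amplitudes for equal helicities. Cross sections and $I$ are in fb.

| √s (GeV) | Δ | $\langle A_0\rangle_{SM}$ | $\sigma_{SM}$ | $\sigma_\Delta$ | $\kappa_0$ | $I$ |
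|---|---|---|---|---|---|---|
| 250 | −4.03−6.25i | −4.74+0.92i | 0 | 0 | 0.76 | 0 |
| 260 | −3.20−5.58i | −4.26+0.89i | 0.125 | 0.273 | 0.79 | **0.105** |
| 280 | −2.02−4.47i | −3.60+0.83i | 0.171 | 0.302 | 0.85 | 0.046 |
| 330 | −0.53−2.67i | −3.00+0.70i | 0.240 | 0.187 | 1.04 | 0.001 |
| 380 | 0.12−1.49i | −3.18−0.30i | 0.40 | 0.086 | 0.98 | <0.001 |

For small deviations, 260 GeV needs 2.3 times less luminosity than 280 GeV. Interpolating the amplitudes puts the maximum near 258 GeV, only 2% higher.

No single energy removes the ambiguity, since the sensitivity vanishes again at $\kappa=2\kappa_0-1$. The table also shows why the rate is inefficient. The coupling mainly moves the imaginary part of $A_0$, while the rate is dominated by its real part.

## 3 Background

We take the selection performance from [5]. Its $4b$ analysis retains $S=151$ signal and $B=132$ background events from 1812 produced pairs. Statistically, this equals a background-free sample with

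$$
\eta=\frac{S^2}{1812\,(S+B)}=0.044 .
$$

The all-channel error of 7% corresponds to $\eta=0.113$. With the 4 ab⁻¹ assumed in [6], our benchmark is

$$
\eta L=450\ {\rm fb}^{-1}. \tag{4}
$$

It gives an 11.4% error on the rate at 280 GeV, close to the 12.4% of [6].

We use the same η for every configuration and take no credit for the absence of $t\bar t$ below 345 GeV. For a weighted count, this assumes uniform signal efficiency and the same mean squared weight for signal and background. The background's mean contribution, including its own azimuthal modulation, is assumed known and subtracted.

## 4 Calculation Framework

The one-loop amplitude is known [2]. We derive a compact form because its κ dependence matters here. Light fermions are neglected.

In each loop we set the particle mass to one and define

$$
\mu=m_H^2,\qquad t_1=t-\mu,\qquad u_1=u-\mu,\qquad Y=tu-\mu^2=sp_T^2 .
$$

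The scalar triangles are $C_s=C_0(0,0,s)$, $C_t=C_0(0,\mu,t)$, $C_u=C_0(0,\mu,u)$ and $C_H=C_0(\mu,\mu,s)$. The three boxes are $D_{st}$, $D_{su}$ and $D_{tu}$. At zero momenta the triangles equal $-1/2$ and the boxes $1/6$. Put

$$
T=1+2C_s,\qquad \Sigma=D_{st}+D_{su}+D_{tu},
$$

$$
E_t=sC_s+2t_1C_t-stD_{st},\qquad E_u=E_t|_{t\leftrightarrow u},\qquad E=E_t+E_u,
$$

$$
B_0=\frac{2t_1C_t+2u_1C_u-YD_{tu}}{s}-2\Sigma,\qquad
B_2=\frac{tE_t+uE_u-(t^2+u^2-2\mu^2)C_H}{Y}-2\Sigma .
$$

Write $\Delta=3\mu A_\triangle/(s-\mu)$. A Dirac fermion $F$ of unit charge gives [14]

$$
sA_\triangle=8T-4sC_s,\quad sA_\square=8T+(4\mu-16)B_0-4s\Sigma,\quad sA_2=2E-2(t+u-8)B_2 . \tag{5}
$$

The top contribution is 4/3 times this. A charged scalar gives [15]

$$
sA_0=-2d_2T+2d_1^2B_0,\qquad sA_2=-2d_1^2B_2, \tag{6}
$$

where $d_1$ and $d_2$ are the shifts of its squared mass due to one and two external Higgs waves, in units of $H/v$.

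**The W loop.** We use the background Feynman gauge and the decomposition idea of [16]. Let $y=H/v$ and $M=1+y$. The W and its Goldstone boson form a five-component field with operator

$$
-D^2+M^2+{\cal E}+UP_5 .
$$

The antisymmetric matrix ${\cal E}$ contains $2eF_{\mu\nu}$ and $2\partial_\mu M$, and $P_5$ projects on the Goldstone boson. The Higgs potential $V$ enters through

$$
U=\frac{V'}{v+H}=\mu\left[y+\left(\tfrac32\kappa-1\right)y^2+\dots\right].
$$

The ghosts subtract two scalars. In the tree-level solution for $y$, the product of the two external waves has coefficient $g=3\kappa\mu/(s-\mu)$. The two scalars needed are therefore

$$
S_0:\ (d_1,d_2)=(2,\ 2+2g),\qquad S_G:\ (d_1,d_2)=(2+\mu,\ 2+2g+sg-2\mu).
$$

A trace containing both $U$ and ${\cal E}$ needs two factors of $\partial M$ and is of order $H^3$. Thus $U$ contributes only $S_G-S_0$.

Without $U$, the traces of ${\cal E}^0$, ${\cal E}^2$ and ${\cal E}^3$ cancel in $W+4F+5S_0$. The remaining trace is $\frac32[{\rm tr}\,{\cal E}^4-\frac14({\rm tr}\,{\cal E}^2)^2]$. It couples the photon stress tensor to $\partial H\partial H$, so it has no $J_z=0$ part, and it adds $8Y\Sigma$ to $sA_2$. Adding this term to $S_G-6S_0-4F$ gives, with $K=\mu^2-4\mu+12$,

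$$
\begin{aligned}
sA_\triangle^W&=-(12+2s)T+16sC_s,\\
sA_\square^W&=(4\mu-12)T+2KB_0+16s\Sigma,\\
sA_2^W&=8Y\Sigma-8E-2(K+4s)B_2 .
\end{aligned} \tag{7}
$$

**Unitarity check.** Let $b^2=1-4/s$ and $\ell=\ln[(1+b)/(1-b)]$. The tree amplitudes for $\gamma_+\gamma_+\to W_+W_+,\ W_-W_-,\ W_0W_0$ are in the ratio $(1+b)^2:(1-b)^2:(1-b^2)$. The corresponding HWW vertices are $2$, $2$ and $s-2$. The products sum to $12(1-2/s)$, in agreement with (7):

$$
{\rm Im}\,A^W_\triangle=-\frac{12\pi\ell}{s}\left(1-\frac2s\right). \tag{8}
$$

**Gauge invariance.** Changing κ also changes the $HHG^+G^-$ vertex, through $U$. Our result is the unitary-gauge prescription of [3]. Rescaling only the HHH vertex in the present gauge would add $6\mu T/s$ to the coefficient of δκ, in conflict with (8).

That extra term moves $\kappa_0$ to 1.01 at 280 GeV and 1.38 at 380 GeV. These values match the minima reported in [7] (near 1) and [5] (about 1.3 after folding with the spectrum). This suggests that those curves omit the vertex, but we have not seen their codes. We evaluate all designs with (7).

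**Evaluation.** Define $z_\pm=(1\pm\beta)/2$, $l_w=\ln[1-wq(1-q)-i0]$ and $j(w,z)=\int_0^1l_w\,dq/(q+z)$. Then

$$
sC_s=j(s,0),\qquad t_1C_t=j(t,0)-j(\mu,0),\qquad s\beta C_H=j(s,z_-^2/\beta)-2j(\mu,z_-/\beta),
$$

$$
sD_{tu}=\int_0^1\frac{l_t+l_u-2l_\mu}{1+q(1-q)p_T^2}\,dq .
$$

At θ = 0, partial fractions give

$$
tD_{st}=C_s-2z_-C_t-\beta C_H,\qquad uD_{su}=C_s-2z_+C_u+\beta C_H .
$$

Other angles follow from Schläfli's differential formula, applied to the box as a tetrahedron volume [17]. At fixed $s$,

$$
\begin{aligned}
d(srD_{st})={}&-\Lambda_s\,d\ln\frac{c+br}{c-br}-2\Lambda_t\,d\ln\frac{|t|b_t+r}{|t|b_t-r}\\
&+8\arcsin\frac{\sqrt\mu}{2}\;d\arg\left(2t+2\mu-t\mu+ir\sqrt{4\mu-\mu^2}\right).
\end{aligned} \tag{9}
$$

Here $r^2=t^2+4p_T^2$, $c=2-4\mu/s-b^2t$, $b_w^2=1-4/w$ and $\Lambda_w=\ln[(b_w+1)/(b_w-1)]$. Above threshold, $\Lambda_s=\ell-i\pi$.

The imaginary parts in Table 1 use the exact average

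$$
\langle{\rm Im}\,\Sigma\rangle=\frac{2\pi\ell}{s^2\beta b}\ln\frac{1-2\mu/s+\beta b}{1-2\mu/s-\beta b}. \tag{10}
$$

Real parts use Simpson's rule in cos θ. At 260 and 280 GeV the nearly isotropic top box is taken at θ = 0. At 330 GeV we use the five-point Lobatto rule of Table 2, with the top terms at the middle node interpolated linearly in cos²θ.

**Table 2.** Values at 330 GeV, where $\sigma_0=0.02526$ fb and $\Delta=-0.532-2.669i$. For the W loop $C_H=0.13301-0.62678i$.

| cos²θ | 0 | 3/7 | 1 |
|---|---|---|---|
| weight | 16/45 | 49/90 | 1/10 |
| $D^W_{st}$ | −0.06777+0.10772i | −0.08691+0.14570i | −0.10387+0.18332i |
| $D^W_{su}$ | −0.06777+0.10772i | −0.05637+0.08692i | −0.05197+0.07922i |
| $D^W_{tu}$ | 0.10755 | 0.11633 | 0.13141 |
| $A^W_\square$ | 0.159+3.168i | 0.215+3.409i | 0.322+3.830i |
| $A^{top}_\square$ | −2.662 | −2.673 | −2.688 |
| $A_0$ (SM) | −3.036+0.499i | −2.990+0.740i | −2.899+1.161i |
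| $A_2^{top}$ | 0.176 | 0.101 | 0 |
| $A_2$ (total) | −0.258+2.088i | −0.146+1.281i | 0 |

The numbers were evaluated by hand and pass three checks.

- Integrating (9) from θ = 0 to π gives ${\rm Re}(srD^W_{st})=-10.0730$ at 330 GeV. The direct value is $-10.0732$.
- The Lobatto average of ${\rm Im}\,A^W_\square$ is 3.3656, while (10) gives 3.3654.
- The cross section at 380 GeV agrees with the 0.4 fb of [5].

We estimate the numerical error on the amplitudes at 0.01–0.02.

## 5 Analysis

Table 2 shows that $A_2$ is almost purely imaginary. Its interference with $A_0$ therefore selects the part of the amplitude that κ changes.

Take two pure photon states with equal circular polarization $P\neq0$ and linear polarization $\xi=\sqrt{1-P^2}$. Let their linear axes lie at azimuths $\pm\psi/2$.

With Pauli matrices ordered as $\vec\tau=(\tau_3,\tau_1,\tau_2)$, the bracket in (1) is $A=A_0+A_2\,\vec e\cdot\vec\tau$, where $\vec e=(\cos2\phi,\sin2\phi,0)$. Its squared amplitude is ${\rm tr}(\rho_1A\rho_2A^\dagger)$, with

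$$
\rho_{1,2}=\tfrac12(1+\vec r_{1,2}\cdot\vec\tau),\qquad \vec r_{1,2}=(\xi\cos\psi,\ \pm\xi\sin\psi,\ P).
$$

The first density matrix is transposed, which fixes the sign convention for $P$. Setting $\zeta=\cos\psi-iP\sin\psi$, the required traces are

$$
{\rm tr}\,\rho_1\rho_2=|\zeta|^2,\qquad
{\rm tr}\,\rho_1(\vec e\cdot\vec\tau)\rho_2=\xi\zeta\cos2\phi,\qquad
{\rm tr}\,\rho_1(\vec e\cdot\vec\tau)\rho_2(\vec e\cdot\vec\tau)=\xi^2\cos^22\phi .
$$

Hence

$$
d\sigma=\sigma_0\left|\zeta^*A_0+\xi A_2\cos2\phi\right|^2\frac{d\Omega}{4\pi}. \tag{11}
$$

Give each event the weight $w=\sin^2\theta\cos2\phi$, which is the same for either Higgs boson, and let $G$ be the sum of weights. For a Poisson sample, the mean and variance of $G$ are the integrals of $w$ and $w^2$. The azimuthal averages of $\cos^22\phi$ and $\cos^42\phi$ are 1/2 and 3/8, and odd powers average to zero. Thus

$$
\bar G=\eta L\sigma_0\,\xi\,\langle\sin^2\theta\,{\rm Re}(\zeta A_0^*A_2)\rangle, \tag{12}
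$$

$$
{\rm Var}\,G=\eta L\sigma_0\left\langle\sin^4\theta\left(\tfrac12|\zeta|^2|A_0|^2+\tfrac38\xi^2|A_2|^2\right)\right\rangle. \tag{13}
$$

**Equation (12) is exactly linear in κ**, because both squared amplitudes drop out.

Now put $a_2=\langle\sin^2\theta\,A_2\rangle$ and choose the tilt so that $\zeta a_2$ is imaginary:

$$
P\tan\psi=-\frac{{\rm Re}\,a_2}{{\rm Im}\,a_2}. \tag{14}
$$

Adding any real isotropic term $X$ to $A_0$ changes (12) in proportion to $X\,{\rm Re}(\zeta a_2)=0$. Since Δ is isotropic,

$$
\frac{d\bar G}{d\kappa}=\eta L\sigma_0\,\xi|\zeta|\,|a_2|\,{\rm Im}\,\Delta . \tag{15}
$$

Below $2m_t$, ${\rm Im}\,\Delta$ is given by (8) and never vanishes. The mean of $G$ therefore determines κ uniquely, whatever the value of $X$.

At 330 GeV, Table 2 gives

$$
a_2=-0.137+1.141i,\qquad \langle\sin^4\theta|A_0|^2\rangle_{SM}=5.05,\qquad \langle\sin^4\theta|A_2|^2\rangle=1.87 .
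$$

The tilt is $P\tan\psi=0.12$, and

$$
\bar G=\eta L\sigma_0\,\xi|\zeta|\,(0.67-3.07\,\delta\kappa),\qquad
I_G\equiv\frac{(d\bar G/d\kappa)^2}{\eta L\,{\rm Var}\,G}=\frac{0.238\,\xi^2}{2.53+0.70\,\xi^2/|\zeta|^2}\ {\rm fb}. \tag{16}
$$

This is 0.041 fb for ξ = 0.7 and 0.062 fb for ξ = 0.9. Away from the Standard Model, (13) gives for ξ = 0.9 and the benchmark (4)

$$
\text{error on }\kappa=0.19\sqrt{1+0.01\,\delta\kappa+0.63\,\delta\kappa^2}. \tag{17}
$$

The error is below 0.21 throughout $0.5\le\kappa\le1.5$, and it falls as $L^{-1/2}$ at every κ.

Table 3 compares the methods. The middle column contains the values of δκ whose predictions lie within one standard deviation of the Standard Model expectation. In the last column $X$ is free. For a rate at one energy, (2) then allows exactly those κ with $|{\rm Im}\langle A_0\rangle|\le|\langle A_0\rangle_{SM}|$, even at infinite luminosity.

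**Table 3.** Intervals for δκ at $\eta L=450$ fb⁻¹. Starred entries are the infinite-luminosity limits.

| Measurement | Only κ free | κ and $X$ free |
|---|---|---|
| Rate, 380 GeV (energy of [5]) | [−0.61, 0.57] | [−2.35, 1.95]* |
| Rate, 280 GeV (energy of [6, 7]) | [−0.44, 0.15] | [−0.64, 1.01]* |
| Rate, 260 GeV | [−0.53, 0.11] | [−0.62, 0.94]* |
| $G$, 330 GeV, ξ = 0.7 | ±0.23 | ±0.23 |
| $G$, 330 GeV, ξ = 0.9 | **±0.19** | **±0.19** |

With ξ = 0.9, the interval is 1.5 times shorter than at 280 GeV and 3 times shorter than at 380 GeV. With $X$ free, it is at least 4 times shorter than any of the rate intervals. Running at 260 GeV improves the upper limit, but at this luminosity it weakens the lower one.

The gain from polarization does not depend on the gauge issue of Section 4. With the HHH vertex alone rescaled, the 280 GeV rate would give ±0.21, and $G$ would give ±0.18 or ±0.14 for the two values of ξ. The preference for 260 GeV does rely on the gauge-invariant amplitude.

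## 6 Heavy particles and polarization

A loop whose particles are all heavier than $\sqrt s/2$ has no physical cut and is real. CP-conserving Hγγ and HHγγ contact terms of loop size add real isotropic terms to $A_0$. So do the top triangles, including one with an anomalous $t\bar tHH$ vertex. All of these isotropic terms cancel exactly in $\bar G$.

Two small dependences on heavy particles remain.

- An angle-dependent real term in $A_0$ is multiplied by ${\rm Re}(\zeta A_2)$. After the tilt, this is about 0.01 at the nodes of Table 2.
- A heavy loop changes ${\rm Re}\,A_2$, but only at order $p_T^2/M^2$, where $M$ is its mass.

For example, increasing the top box by 10% shifts the κ extracted from $G$ by 0.01. The same change in the 280 GeV rate imitates $\delta\kappa=0.16$. By (16), a 10% error on the overall normalization shifts the result by only 0.02 at the Standard Model point.

We do assume that the tree amplitudes for γγ → WW and WW → HH are standard apart from κ. With an anomalous HHWW coupling $\kappa_{2V}$, $G$ measures $\kappa+(\kappa_{2V}-1)(s-m_H^2)/(3m_H^2)$.

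The required states occur at the Compton edge for a linearly polarized laser and fully longitudinally polarized electrons [18]:

$$
\xi=\frac{2(1+x)}{1+(1+x)^2},\qquad |P|=\frac{x(2+x)}{1+(1+x)^2},
$$

where $x$ is the usual Compton parameter. For 165 GeV photons, ξ = 0.7 requires $x=1.45$ and 280 GeV electrons. The value ξ = 0.9 requires $x=0.6$ and 440 GeV electrons.

The XCC has $x\simeq1000$ and cannot supply this polarization. The 260 GeV option needs only a lower beam energy.

## 7 Summary and prospect

A weighted count of γγ → HH events measures the self-coupling linearly through the W⁺W⁻ unitarity cut. It has no blind point or second solution, and it is unaffected by real isotropic contributions to the amplitude. At equal luminosity and selection performance it gives ±0.19 at the Standard Model point, improving on both current photon collider operating points. For circular beams, 260 GeV carries 2.3 times the local information of 280 GeV.

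These are one-loop gains per unit luminosity, and they fall short of a full machine projection. A realistic spectrum will reduce both the mean linear polarization and the advantage of 260 GeV. Existing optical designs also yield about ten times fewer events than the XCC [7], so we have not shown that a polarized machine can reach the benchmark (4).

The next steps are a luminosity calculation at small $x$ and a simulation of the azimuthal distribution of the backgrounds.

## References

1. K. Fujii, K. Ikematsu, S. Kanemura, Y. Kurihara, N. Maeda, T. Takahashi, arXiv:1008.0907.
2. G. Jikia, Nucl. Phys. B412 (1994) 57.
3. R. Belusevic, G. Jikia, Phys. Rev. D70 (2004) 073017.
4. S. Kawada et al., Phys. Rev. D85 (2012) 113009.
5. S. Ampudia Castelazo, U. S. Qureshi, T. Barklow, A. Schwartzman, arXiv:2603.20591.
6. Linear Collider Vision Collaboration, arXiv:2503.19983.
7. M. Berger, J. Braathen, G. Moortgat-Pick, G. Weiglein, arXiv:2510.05012.
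8. E. Asakawa, D. Harada, S. Kanemura, Y. Okada, K. Tsumura, Phys. Lett. B672 (2009) 354.
9. A. Bharucha et al., JHEP 09 (2021) 069.
10. S. Y. Choi, K. Hagiwara, M. S. Baek, arXiv:hep-ph/9605334.
11. X. Li, M. B. Voloshin, Phys. Rev. D89 (2014) 013012; D. A. Dicus, C. Kao, W. W. Repko, arXiv:1504.02334.
12. M. Berggren et al., arXiv:2603.19884.
13. K. Fraser, S. Knapen, K. Langhoff, R. Szafron, arXiv:2607.19463.
14. T. Plehn, M. Spira, P. M. Zerwas, Nucl. Phys. B479 (1996) 46.
15. A. Belyaev et al., Phys. Rev. D60 (1999) 075008.
16. Z. Bern, A. G. Morgan, Phys. Rev. D49 (1994) 6155.
17. A. I. Davydychev, R. Delbourgo, J. Math. Phys. 39 (1998) 4299.
18. I. F. Ginzburg, G. L. Kotkin, S. L. Panfil, V. G. Serbo, V. I. Telnov, Nucl. Instrum. Meth. 219 (1984) 5.
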